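# Sharp time regularity for right inverses of the divergence on moving Hölder and s-John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saari and Schwarzacher constructed a right inverse of the divergence on domains whose boundary is $\alpha$-Hölder in time and $\beta$-Hölder in space. Their estimates lose a factor $d^{-1/(\alpha\beta)}$ per time derivative, where $d$ is the distance to the boundary. We reduce the loss to $d^{-1/\alpha}$ and show that this rate is optimal for $\beta<1$. We also remove the extra weights attached to higher space derivatives, and we determine every exponent in the estimate for the unweighted gradient. Finally, we treat moving $s$-John domains, which they left open. There the optimal loss is $d^{-s/\alpha}$.

## 1. Setting and results

Let $n\ge2$, $I=[0,T]$ and $0<\alpha\le1$. A *moving domain* is a bounded, relatively open set $\Omega\subset I\times\mathbb R^n$ whose slices $\Omega_t$ are nonempty and connected. Put $d(t,x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega_t)$. We consider two classes.

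**Hölder graphs** $\mathcal G(\alpha,\beta)$, $0<\beta\le1$. Near each point of its relative boundary, and after a rotation in space, $\Omega$ has the form $\{x_n>\psi(t,x')\}$, where $\psi$ is $\alpha$-Hölder in $t$ and $\beta$-Hölder in $x'$. These are the domains of [SS].

**Moving $s$-John domains** $\mathcal J(\alpha,s)$, $s\ge1$. We require
$$|d(t,x)-d(t',x)|\le L|t-t'|^\alpha. \tag{1.1}$$
We also require a constant $c>0$ and points $z_t\in\Omega_t$ such that each $y\in\Omega_t$ is joined to $z_t$ by a curve $\gamma$, parametrised by arclength from $y$, with $d(t,\gamma(\tau))\ge c\tau^s$. This class allows fractal boundaries and changes of topology.

A *test function* is a smooth function on $I\times\mathbb R^n$ with compact support in $\Omega$. It need not vanish at $t=0,T$. Let $\mathcal D$ be the space of test functions with mean zero on every slice. A *Bogovskij operator* is a linear map $\mathcal B$ from $\mathcal D$ to test vector fields such that
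$$\operatorname{div}\mathcal Bf=f,\qquad \mathcal B(\theta f)=\theta\,\mathcal Bf\quad\text{for }\theta\in C^\infty(I).$$
The second condition says that $\mathcal B$ acts slice by slice, as the operator of [SS] does.

Throughout, $1<p<\infty$, and $\nabla$ and $\operatorname{div}$ act in space. Norms are taken on a fixed slice, and implicit constants are independent of $f$ and $t$. We write
$$\|g\|_{k,a}=\sum_{j\le k}\|d^{a+j}\nabla^jg\|_p .$$

### Previous results

For $\Omega\in\mathcal G(\alpha,\beta)$, the main estimate of Saari and Schwarzacher [SS, Theorems 3.6 and 4.1] is
$$\|d^{1-\beta}\nabla^{k+1}\partial_t^\kappa\mathcal Bf\|_p\lesssim\sum_{m\le\kappa}\sum_{j\le k}\big\|d^{-\frac{k-j}\beta-\frac m{\alpha\beta}}\nabla^j\partial_t^{\kappa-m}f\big\|_p. \tag{1.2}$$
They remove the factor $d^{-(k-j)/\beta}$ when the slices satisfy a Hardy inequality. They expect some weight on time derivatives to be unavoidable for moving cusps, and they describe the time-dependent $s$-John case as beyond their reach.

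For Lipschitz graphs ($\beta=1$) there are now "universal" operators, locally independent of time, which need no weights [KSS, BMSS, CKS]. For $\beta<1$ I know of no improvement of (1.2).

For a fixed domain, first-order estimates are known on John domains [ADM] and, with weights, on Hölder domains [LO]. On $s$-John domains, weighted solvability follows by duality [DMRT, JK] from the Poincaré inequalities of [HK, KM]. Thus the exponents below are not new when $k=\kappa=0$.

### New results

**Theorem A.** Let $\Omega\in\mathcal G(\alpha,\beta)$ and $N\in\mathbb N$. There is a Bogovskij operator such that, for all $p$, $0\le k\le N$, $\kappa\ge0$ and $b<\beta/p'$,
$$\|d^{b-\beta}\nabla^{k}\partial_t^\kappa\mathcal Bf\|_p+\|d^{b+1-\beta}\nabla^{k+1}\partial_t^\kappa\mathcal Bf\|_p\lesssim\sum_{m\le\kappa}\sum_{j\le k}\|d^{\,b-m/\alpha}\nabla^j\partial_t^{\kappa-m}f\|_p .$$

For $b=0$ this is (1.2) with $1/(\alpha\beta)$ replaced by $1/\alpha$ and with the factor $d^{-(k-j)/\beta}$ deleted. No Hardy inequality is assumed. In particular, $\|d^{1-\beta}\nabla^{k+1}\mathcal Bf\|_p\lesssim\|f\|_{W^{k,p}}$ on every Hölder domain.

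When the weight on the gradient is a nonpositive power of $d$, a second construction gains a further factor $d^{1-\beta}$ in all terms with $m\ge1$.

**Theorem B.** Let $\Omega\in\mathcal G(\alpha,\beta)$ with $\beta<1$. There is a Bogovskij operator such that, for all $p$, $k,\kappa\ge0$ and $a\le-k$,
$$\|\partial_t^\kappa\mathcal Bf\|_{k+1,a-1}\lesssim\|\partial_t^\kappa f\|_{k,a+\beta-1}+\sum_{m=1}^\kappa\|\partial_t^{\kappa-m}f\|_{k,a-m/\alpha}.$$

For example,
$$\|\nabla\partial_t\mathcal Bf\|_p\lesssim\|d^{\beta-1}\partial_tf\|_p+\|d^{-1/\alpha}f\|_p .$$

**Theorem C.** Let $\Omega\in\mathcal J(\alpha,s)$ and put $\nu=(s-1)\big(1+\frac{n-1}{p'}\big)$. There is a Bogovskij operator such that, for all $p$ and $k,\kappa\ge0$,
$$\|\partial_t^\kappa\mathcal Bf\|_{k+1,a-1}\lesssim\sum_{m\le\kappa}\|\partial_t^{\kappa-m}f\|_{k,\,b-sm/\alpha}$$
whenever $b\le\min(0,sa-\nu)$. If $s>1$ and $sa=\nu$, we require $b<0$.

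For moving John domains ($s=1$) this gives $\|\nabla\partial_t^\kappa\mathcal Bf\|_p\lesssim\sum_m\|d^{-m/\alpha}\partial_t^{\kappa-m}f\|_p$.

**Theorem D (optimality).** Consider, for an arbitrary Bogovskij operator, the estimate
$$\|\partial_t^\kappa\mathcal Bf\|_{1,a-1}\lesssim\sum_{m\le\kappa}\|d^{\,b_m}\partial_t^{\kappa-m}f\|_p\qquad(f\in\mathcal D,\ t\in I). \tag{1.3}$$

1. For each $\alpha$ and each $\beta<1$ there is a rigidly translating domain in $\mathcal G(\alpha,\beta)$ on which (1.3), with $a\le1$, forces $b_0\le a+\beta-1$ and $b_m\le a-m/\alpha$ for $1\le m\le\kappa$.
2. For each $\alpha$ and $s$ there is a domain in $\mathcal J(\alpha,s)$ on which (1.3), with $a<1+1/p'$, forces $b_m\le sa-\nu-sm/\alpha$ for $0\le m\le\kappa$.

For $k=0$ this has the following consequences.

- Every exponent in Theorem B is optimal. So is every exponent in Theorem C when $a\le0$ and $b=sa-\nu$.
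- For $\beta<1$, the rate $1/\alpha$ in Theorem A cannot be lowered. A rate $\sigma$ would have to satisfy $m\sigma\ge m/\alpha-(1-\beta)$ for every $m$.
- On the domain in part 1, no Bogovskij operator satisfying (1.3) with $\kappa=0$ and $a\le1$ commutes with $\partial_t$. This confirms the expectation of [SS].

For a single $m\geq1$ and $a=b+1-\beta>0$, a gap of $1-\beta$ remains between Theorems A and D. We do not treat the negative-order norms considered in [SS].

## 2. Tools

### 2.1 Localisation in time

It suffices to prove Theorems A–C on a small closed neighbourhood in $I$ of each $t_0$. Indeed, finitely many such operators can be glued as $\sum_i\theta_i(t)\mathcal B_i$ with a partition of unity. Since $d$ is bounded, the right side of each theorem dominates the right sides for smaller $\kappa$, so derivatives of $\theta_i$ do no harm. We therefore shrink $I$ freely.

A *partition at time scale $\tau$* is a smooth partition of unity $(\theta_l)$ on $I$ whose supports have diameter at most $\tau$ and bounded overlap, with $|\theta_l^{(m)}|\lesssim\tau^{-m}$. Sums over $r$, $R$ and $h$ run over the dyadic numbers $2^{\mathbb Z}$. On a fixed slice we put $E_R=\{R\le d<2R\}$.

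### 2.2 Layers

Assume (1.1), and extend $d$ constantly in time outside $I$. Let $X_r$ be a mollification of $1_{\{d>r\}}$ at scale $r/8$ in space and $(r/(8L))^{1/\alpha}$ in time. Then $X_r=0$ where $d\le3r/4$, and $X_r=1$ where $d>5r/4$. The functions $\zeta_r=X_r-X_{2r}$ satisfy
$$\sum_r\zeta_r=1\text{ on }\Omega,\qquad\operatorname{supp}\zeta_r\subset\{\tfrac34r\le d\le\tfrac52r\},\qquad|\partial_t^m\nabla^j\zeta_r|\lesssim r^{-j-m/\alpha}. \tag{2.1}$$

### 2.3 Kernels

Fix $\varphi\in C_c^\infty(B(0,1/8))$ with integral one and with vanishing moments of orders $1,\dots,N$. The moments are needed only for Theorem A. Put $\Phi(x)=x\varphi(x)$, $\varphi_w=w^{-n}\varphi(\cdot/w)$ and $\Phi_w=w^{-n}\Phi(\cdot/w)$. Then $\partial_w\varphi_w=-\operatorname{div}\Phi_w$.

The kernel $D_w=\int_0^w\Phi_\rho\,d\rho$ is supported in $B(0,w/8)$ and satisfies
$$\operatorname{div}(D_w*g)=g-\varphi_w*g,\qquad w^{-1}\|D_w*g\|_p+\|\nabla D_w*g\|_p\lesssim\|g\|_p. \tag{2.2}$$
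Indeed, $\|D_w\|_1\lesssim w$, and the symbols $\xi_j\int_0^w\widehat\Phi(\rho\xi)\,d\rho$ satisfy Mikhlin's condition uniformly in $w$.

For a test function $g$ put $\Lambda g=\sum_rD_r*(\zeta_rg)$. The sum is finite, and its $r$-th term is supported where $d\approx r$. By (2.1) and (2.2), for every real $a$,
$$\operatorname{div}\Lambda g=g-\sum_r\varphi_r*(\zeta_rg),\qquad\|\partial_t^\kappa\Lambda g\|_{k+1,a-1}\lesssim\sum_{m\le\kappa}\|\partial_t^{\kappa-m}g\|_{k,a-m/\alpha}. \tag{2.3}$$

Next we transport bumps along curves, an idea from [ADM] (see also [IMOT]). A *path* is a map $\Gamma=(\gamma,w):[0,\ell]\to\mathbb R^n\times(0,\infty)$ with $\gamma$ and $w$ both 1-Lipschitz. We call $w$ its width. Straight pieces are traversed at unit speed. Define
$$K_\Gamma(x)=\int_0^\ell\big[\gamma'\,\varphi_w(x-\gamma)+w'\,\Phi_w(x-\gamma)\big]\,d\tau .$$
Differentiating $\varphi_w(x-\gamma)$ in $\tau$ gives the identity in
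$$\operatorname{div}K_\Gamma=\varphi_{w(0)}(\cdot-\gamma(0))-\varphi_{w(\ell)}(\cdot-\gamma(\ell)),\qquad|\nabla^jK_\Gamma|\lesssim\int_0^\ell w^{-n-j}1_{B(\gamma,w/8)}\,d\tau. \tag{2.4}$$
The path is *admissible at time $t$* if $w\le4d(t,\gamma)$ along it. In that case $d(t,\cdot)\approx d(t,\gamma)\gtrsim w$ on $B(\gamma,w/8)$.

### 2.4 Geometry of Hölder graphs

**Lemma 1.** Let $\Omega\in\mathcal G(\alpha,\beta)$. Then (1.1) holds. Moreover, there are $L\ge2$, $\delta\in(0,1]$ and a dyadic $h_0\le\delta/16$ with the following property. Put $\tilde d=\min(d,\delta/2)$, so that $\tilde d\approx d$. After shrinking $I$ around any given $t_0$, there are finitely many points $x_i$, unit vectors $v_i$ and functions $\eta_i\in C_c^\infty(B(x_i,h_0))$ with $\sum_i\eta_i=1$ on every $\Omega_t$. For $x\in\Omega_t\cap B(x_i,\delta/2)$ and $0<h\le\delta$ they satisfy
$$\tilde d(t',x+hv_i)\ge\tilde d(t,x)\quad\text{if }L|t-t'|^\alpha\le h, \tag{2.5}$$
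$$\tilde d(t,x+hv_i)\ge(h/L)^{1/\beta}. \tag{2.6}$$

*Proof.* For each $(t_0,x_0)\in\overline\Omega$ there are $\delta$, $L$ and a unit vector $v$ such that
$$(t,x)\in\Omega,\quad L(|z|^\beta+|t-t'|^\alpha)\le h\le\delta\quad\Longrightarrow\quad(t',x+hv+z)\in\Omega, \tag{2.7}$$
provided $|t-t_0|$, $|t'-t_0|$ and $|x-x_0|$ are less than $\delta$. At boundary points take $v$ to be the graph direction. At interior points any $v$ works. By compactness, $\delta$ and $L$ can be chosen uniformly.

Suppose $h=L|t-t'|^\alpha<\delta$ and $d(t,y)>h$. Applying (2.7) at the point $(t,y)$ to $x=y-hv$ gives $y\in\Omega_{t'}$. Hence $d(t',\cdot)\ge d(t,\cdot)-h$. Since $d$ is bounded, (1.1) follows after enlarging $L$.

Cover the compact set $\{x:(t_0,x)\in\overline\Omega\}$ by finitely many balls $B(x_i,h_0)$ centred in it. Choose $\eta_i$ summing to one on a neighbourhood of this set. That neighbourhood contains $\Omega_t$ for $t$ near $t_0$. For (2.5), apply (2.7) with $z=0$ to every point of $B(x,\tilde d(t,x))$. For (2.6), apply it with $t'=t$. ∎

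We also need an interior operator. Given $c_0>0$, choose a smooth connected domain $G\Subset\Omega_{t_0}$ containing $\{d(t_0,\cdot)\ge c_0/2\}$. After shrinking $I$, we have $\{d(t,\cdot)\ge c_0\}\subset G$ and $d(t,\cdot)\approx1$ on $G$ for all $t$.

The classical Bogovskij operator $\mathcal B_G$ [G, Section III.3] maps mean-zero functions in $C_c^\infty(G)$ linearly into $C_c^\infty(G;\mathbb R^n)$. For all $k\ge0$ and all $p$,
$$\operatorname{div}\mathcal B_Gg=g,\qquad\|\mathcal B_Gg\|_{W^{k+1,p}}\lesssim\|g\|_{W^{k,p}}. \tag{2.8}$$

## 3. Proof of Theorem A

As in [DMRT, SS], we first solve the equation with no gain of derivatives and then regularise. The improvement has two sources. We use the monotonicity (2.5) in the first step, and a regularisation with vanishing moments in the second.

**Step 1: a solution operator independent of time.** Choose a smooth $\chi:[0,2h_0]\to[0,1]$ equal to $1$ on $[0,h_0]$ and to $0$ near $2h_0$. Put
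$$V_ig(x)=v_i\int_0^{2h_0}\chi(h)g(x-hv_i)\,dh,\qquad S_ig(x)=-\int_0^{2h_0}\chi'(h)g(x-hv_i)\,dh .$$
Then $\operatorname{div}V_ig=g-S_ig$ and $\int S_ig=\int g$. By (2.6), $S_i(\eta_if)$ is supported where $d\ge c_0:=(h_0/L)^{1/\beta}$. So we may define
$$Uf=\sum_iV_i(\eta_if)+\mathcal B_G\sum_iS_i(\eta_if).$$
By (2.5), $Uf$ is a test field. Also $\operatorname{div}Uf=f$, and $U$ commutes with $\partial_t$. We claim that
$$\|d^{b-\beta}\nabla^kUf\|_p\lesssim\sum_{j\le k}\|d^b\nabla^jf\|_p\qquad(b<\beta/p'). \tag{3.1}$$

The operators $V_i$ and $S_i$ commute with $\nabla$. Both are dominated pointwise by a multiple of $\bar Vg(x)=\int_0^{2h_0}|g(x-hv_i)|\,dh$. In view of (2.8), it suffices to prove
$$\|d^{b-\beta}\bar Vg\|_p\lesssim\|d^bg\|_p$$
for $g$ supported in $O=\Omega_t\cap B(x_i,h_0)$.

Take a line in direction $v_i$ that meets $O$. Parametrise it by arclength $\rho$, so that the infimum of $\rho$ over $O$ is $0$. On this line, $g$ and $\bar Vg$ vanish outside $0<\rho\le4h_0$. On that interval, (2.5) and (2.6) show that $\tilde d$ is nondecreasing and $\tilde d^\beta\gtrsim\rho$. Hence
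$$d^{b-\beta}\bar Vg(\rho)\lesssim\frac1\rho\int_0^\rho d^b|g|\quad(b\le0),\qquad d^{b-\beta}\bar Vg(\rho)\lesssim\rho^{b/\beta-1}\int_0^\rho|g|\quad(0<b<\beta/p').$$
Now use the one-dimensional Hardy inequality $\|\rho^{\sigma-1}\int_0^\rho F\|_p\lesssim\|\rho^\sigma F\|_p$, valid for $\sigma<1/p'$. In the first case take $\sigma=0$. In the second take $\sigma=b/\beta$ and use $\rho^{b/\beta}\lesssim d^b$. Integrating over all such lines proves (3.1).

**Step 2: regularisation.** We localise de Rham's homotopy between a field and its mollification. For a test field $u$, define the antisymmetric matrix
$$(A_ru)_{il}=D_r^l*u_i-D_r^i*u_l,$$
where $D_r^l$ is the $l$-th component of $D_r$. Let $\operatorname{Div}$ be the row-wise divergence. By (2.2),
$$\operatorname{Div}A_ru=u-\varphi_r*u-D_r*\operatorname{div}u .$$
With $u=Uf$, define
$$\mathcal Bf=u-\operatorname{Div}\sum_r\zeta_rA_ru .$$
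The sum is finite, so $\mathcal Bf$ is a test field. Antisymmetry gives $\operatorname{div}\mathcal Bf=f$. Since $\sum_r\zeta_r=1$, for every $R$ we have on $\Omega$
$$\mathcal Bf=\varphi_R*u+D_R*f-\operatorname{Div}\sum_r\zeta_r(A_r-A_R)u. \tag{3.2}$$

On $E_R$ only $r\in\{R/2,R,2R\}$ contribute. The convolutions then involve only values on $E_R^*=\{R/2\le d\le3R\}$.

The operator $A_r-A_R$ is built from the kernel $\int_R^r\Phi_w\,dw$. The function $\Phi$ and all its derivatives annihilate polynomials of degree less than $N$. Taylor's formula with integral remainder therefore gives, for $k\le N$ and every $j\ge0$,
$$\|\nabla^j(A_r-A_R)u\|_{L^p(E_R)}\lesssim R^{1+k-j}\|\nabla^ku\|_{L^p(E_R^*)}.$$
Differentiate (3.2), and use this bound together with (2.1) and (2.2). For $l\in\{k,k+1\}$ we obtain
$$R^{l-k}\|\nabla^l\partial_t^\kappa\mathcal Bf\|_{L^p(E_R)}\lesssim R\|\nabla^k\partial_t^\kappa f\|_{L^p(E_R^*)}+\sum_{m\le\kappa}R^{-m/\alpha}\|\nabla^kU\partial_t^{\kappa-m}f\|_{L^p(E_R^*)}.$$
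Multiply by $R^{b-\beta}$ and take the $\ell^p$ norm in $R$. Then apply (3.1) with $b-m/\alpha$ in place of $b$. This proves Theorem A. ∎

## 4. Proof of Theorem B

We move mass in the graph direction and let it spread as the domain widens. After the mass has travelled a distance $h$, its width needs updating only on the time scale $h^{1/\alpha}$.

**Construction.** Fix $i$, and write $v=v_i$ and $g=\eta_if$. For $y\in\Omega_t\cap B(x_i,h_0)$ and $0<h\le2h_0$, let $W(t,y,h)$ be the largest dyadic number not exceeding $\tilde d(t,y+hv)$. When $(t,y)$ is fixed we write $W(h)$. By Lemma 1, $W$ is nondecreasing in $h$, and
$$d(t,y)+h^{1/\beta}\lesssim W(h)\le d(t,y)+h. \tag{4.1}$$

For each dyadic $h\le2h_0$, take a partition $(\theta_{h,l})_l$ at time scale $(h/(4L))^{1/\alpha}$ and points $t_{h,l}\in\operatorname{supp}\theta_{h,l}$. Put $w_{h,l}=W(t_{h,l},y,h/2)$, which does not depend on $t$. Two applications of (2.5) give
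$$W(h/4)\le w_{h,l}\le W(h)\qquad\text{for }t\in\operatorname{supp}\theta_{h,l}. \tag{4.2}$$

For $h\le h_0$, consider the polygonal paths
$$\Gamma^0_{h,l}:\ (y,h)\to(y+hv,h)\to(y+hv,w_{h,l}),$$
$$\Gamma_{h,l,l'}:\ (y+hv,w_{h,l})\to(y+2hv,w_{h,l})\to(y+2hv,w_{2h,l'}).$$
Put $Z_h=\sum_{r\le h}\zeta_r$, and define
$$K_h^0=\sum_l\theta_{h,l}K_{\Gamma^0_{h,l}},\qquad K_h=\sum_{l,l'}\theta_{h,l}\theta_{2h,l'}K_{\Gamma_{h,l,l'}},$$
$$K(t,x,y)=\sum_{h\le h_0}\big(\zeta_h(t,y)K_h^0+Z_h(t,y)K_h\big).$$

At $(t,y)$ only levels $h\ge\frac25d(t,y)$ contribute. By (2.1), (2.5), (4.1) and (4.2), every contributing path is admissible at time $t$. At level $h$ its widths lie between $cW(h/4)$ and $5h$.

Put $\mathcal Kg(t,x)=\int K(t,x,y)g(t,y)\,dy$. The paths depend measurably on $y$ and not on $t$. Only finitely many levels occur on $\operatorname{supp}g$. Hence $\mathcal Kg$ is a test field.

Let $\mu_h=\sum_l\theta_{h,l}\,\varphi_{w_{h,l}}(x-y-hv)$. By (2.4),
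$$\operatorname{div}K_h^0=\varphi_h(x-y)-\mu_h,\qquad\operatorname{div}K_h=\mu_h-\mu_{2h}.$$
Since $Z_h-Z_{h/2}=\zeta_h$, the sum over $h$ telescopes. Together with (2.3) this gives $\operatorname{div}(\Lambda g+\mathcal Kg)=g-Sg$, where
$$Sg=\sum_{r>h_0}\varphi_r*(\zeta_rg)+\int\mu_{2h_0}Z_{h_0}\,g\,dy .$$
The function $Sg$ has the same slice integrals as $g$, and it is supported in a fixed set $\{d\ge c_0\}$. All $(t,x)$-derivatives of the kernel of $S$ are bounded. Restoring the index $i$, we obtain a Bogovskij operator
$$\mathcal Bf=\Lambda f+\sum_i\mathcal K_i(\eta_if)+\mathcal B_G\sum_iS_i(\eta_if).$$
The first and last terms obey the asserted bound by (2.3) and (2.8). It remains to estimate $\mathcal K$.

**Estimate for one path.** Let $M$ be the Hardy–Littlewood maximal operator, and let $M_v$ be the one-dimensional maximal operator in direction $v$. Then $\mathcal M=M_vM$ is bounded on $L^{p'}$.

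Let $F\ge0$ and $j\le k+1$. We claim that every contributing path $\Gamma$ of level $h$ satisfies
$$\int d^{a-1+j}|\nabla^jK_\Gamma|F\,dx\lesssim h\,W(h/4)^{a-1}\mathcal MF(y). \tag{4.3}$$
Since $a-1+j\le0$, admissibility and (2.4) bound the left side by a multiple of
$$\int_0^\ell w^{a-1}\Big(w^{-n}\int_{B(\gamma,w/8)}F\Big)d\tau .$$
The bracket is at most $C\,MF(\gamma+\sigma v)$ whenever $|\sigma|\le w$. Taking $\sigma=0$ gives (4.3) for the edge of constant width. On the other edge, averaging in $\sigma$ bounds the bracket by $C(h/w)\mathcal MF(y)$. Then (4.3) follows from $\int_{cW}^\infty w^{a-2}dw\lesssim W^{a-1}$.

**Summation over levels.** Write $\rho=d(t,y)$. We show that
$$\int d^{a-1+j}|\nabla_x^j\partial_t^mK|F\,dx\lesssim\mathcal MF(y)\cdot\begin{cases}\rho^{a+\beta-1},&m=0,\\ \rho^{a-m/\alpha},&m\ge1.\end{cases} \tag{4.4}$$

For $m=0$, use (4.1), (4.3) and
$$\sum_hh\,(\rho+h^{1/\beta})^{a-1}\lesssim\rho^{a+\beta-1}.$$
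To check the last bound, split the sum at $h=\rho^\beta$. Both parts are geometric because $1-a>\beta$.

Now let $m\ge1$. Level $h$ contributes at most $Ch^{1-m/\alpha}W(h/4)^{a-1}\mathcal MF(y)$. This suffices for the boundedly many levels $h<2\rho$.

For $h\ge2\rho$ we have $\zeta_h=0$ and $Z_h=1$ near $(t,y)$, so only $\partial_t^mK_h$ remains. If $W(h/4)=W(2h)$, then by (4.2) all contributing paths $\Gamma_{h,l,l'}$ coincide. Their coefficients sum to one, so $\partial_t^mK_h=0$.

Among the remaining levels, which satisfy $W(h/4)<W(2h)$, each dyadic value of $W(h/4)$ occurs at most three times, by monotonicity. Since $m/\alpha\ge1$, these levels contribute at most a multiple of
$$\rho^{1-m/\alpha}\sum_{W\gtrsim\rho}W^{a-1}\,\mathcal MF(y)\lesssim\rho^{a-m/\alpha}\mathcal MF(y).$$
This proves (4.4).

Multiply (4.4) by $|\partial_t^{\kappa-m}g(t,y)|$, integrate in $y$, and take the supremum over $\|F\|_{p'}\le1$. By the Leibniz rule,
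$$\|\partial_t^\kappa\mathcal Kg\|_{k+1,a-1}\lesssim\|d^{a+\beta-1}\partial_t^\kappa g\|_p+\sum_{m=1}^\kappa\|d^{a-m/\alpha}\partial_t^{\kappa-m}g\|_p .$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

An $s$-John curve from $y$ also satisfies $d(t,\gamma(\tau))\ge d(t,y)-\tau$. Hence
$$d(t,\gamma(\tau))\gtrsim(d(t,y)+\tau)^s, \tag{5.1}$$
and its length is uniformly bounded.

By (1.1) and compactness, every slice contains a ball of a fixed radius. So some point of $\Omega_t$ has distance $\gtrsim1$ from $z_t$, and (5.1) gives $d(t,z_t)\gtrsim1$. After shrinking $I$, the point $z=z_{t_0}$ satisfies $w_0:=\min_td(t,z)>0$. By (5.1), the curve from $z$ to $z_t$ stays where $d\gtrsim1$. Appending its reverse to all curves, we may assume $z_t=z$ for all $t$.

**Lemma 2.** The curves can be chosen to satisfy (5.1) and, for every $x$,
$$\big|\{\tau:|x-\gamma(\tau)|\le d(t,\gamma(\tau))/2\}\big|\lesssim d(t,x). \tag{5.2}$$

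*Proof.* Start from a curve satisfying (5.1), and omit $t$ from the notation. Put $\tau_0=0$ and $x_l=\gamma(\tau_l)$, where $\tau_{l+1}$ is the largest $\tau$ with $|\gamma(\tau)-x_l|\le d(x_l)/4$. The process reaches the end of the curve in finitely many steps. Replace $\gamma$ by the polygon through the points $x_l$.

The polygon reaches $x_l$ at arclength at most $\tau_l$. The following edge has length at most $d(x_l)/4$, and $d\approx d(x_l)$ on it. So (5.1) persists.

An edge contributing to (5.2) has $d(x_l)\approx d(x)$ and $|x_l-x|\lesssim d(x)$. Apart from the last vertex, $|x_{l'}-x_l|\ge d(x_l)/4$ for $l'>l$. Hence only boundedly many edges contribute. ∎

**Construction.** For each $r$, take a partition $(\theta_{r,l})_l$ at time scale $\varepsilon r^{s/\alpha}$, and partition $\mathbb R^n$ into cubes $Q$ of diameter $r/8$. Whenever $\operatorname{supp}\theta_{r,l}\times Q$ meets $\operatorname{supp}\zeta_r$, choose a point $(t^*,y^*)$ in the intersection. Choose also a curve $\gamma^*$ from $y^*$ to $z$ in $\Omega_{t^*}$ as in Lemma 2.

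For $y\in Q$, let $\Gamma_{r,l,y}$ be the following path. It goes straight from $(y,r)$ to $(y^*,d(t^*,y^*))$, then follows $(\gamma^*,d(t^*,\gamma^*))$, and finally goes straight to $(z,w_0)$.

Along this path, $d(t^*,\gamma)\gtrsim r^s$ and $w\le2d(t^*,\gamma)$. Fix $\varepsilon$ small. Then (1.1) gives $d(t,\gamma)/d(t^*,\gamma)\in[\frac12,2]$ for all $t\in\operatorname{supp}\theta_{r,l}$. At all these times the path is therefore admissible, and
$$w(\tau)\approx d(t,\gamma(\tau))\gtrsim(r+\tau)^s. \tag{5.3}$$

Define
$$\mathcal Bf(t,x)=\Lambda f(t,x)+\sum_{r,l}\int K_{\Gamma_{r,l,y}}(x)\,(\theta_{r,l}\zeta_rf)(t,y)\,dy .$$
The sum is finite and defines a test field. By (2.3) and (2.4),
$$\operatorname{div}\mathcal Bf=f-\varphi_{w_0}(\cdot-z)\int f\,dy=f .$$

**Estimates.** The hypotheses imply $b\le a$, so (2.3) controls $\Lambda f$. Fix $t$ and put
$$g=\sum_{m\le\kappa}d^{-sm/\alpha}|\partial_t^{\kappa-m}f|,\qquad P(x,y)=\sum_{r,l}\int_{\Gamma_{r,l,y}}w^{-n}1_{B(\gamma,w/8)}(x)\,d\tau .$$
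The last sum runs over the boundedly many pairs $(r,l)$ with $(t,y)\in\operatorname{supp}(\theta_{r,l}\zeta_r)$. We have $|\partial_t^\kappa(\theta_{r,l}\zeta_rf)|\lesssim g$. So (2.4) and (5.3) give, for every $j$,
$$d^j|\nabla^j\partial_t^\kappa(\mathcal Bf-\Lambda f)|\lesssim Pg,\qquad Pg(x):=\int P(x,y)g(y)\,dy .$$
It remains to prove $\|d^{a-1}Pg\|_p\lesssim\|d^bg\|_p$.

The kernel $P$ has three properties:

- $P(x,y)\lesssim d(x)^{1-n}$. This follows from (5.2) on the middle piece of each path. The two straight pieces have length at most a constant times their width.
- $P(x,y)=0$ unless $d(y)+|x-y|\lesssim d(x)^{1/s}$, by (5.3).
- $\int_{E_R}P(x,y)\,dx\lesssim R^{1/s}$, since by (5.3) only $\tau\lesssim R^{1/s}$ contributes.

The first two give $\int P(x,y)\,dy\lesssim R^{1-n+n/s}$ for $x\in E_R$. Since
$$\frac{1-n+n/s}{p'}+\frac1{sp}=1-\frac\nu s,$$
Schur's test yields
$$\|Pg\|_{L^p(E_R)}\lesssim R^{1-\nu/s}\big\|g\,1_{\{d\lesssim R^{1/s}\}}\big\|_p .$$
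Therefore
$$\|d^{a-1}Pg\|_p^p\lesssim\int g(y)^p\sum_{d(y)^s\lesssim R\lesssim1}R^{(a-\nu/s)p}\,dy .$$

The inner sum is $O(d(y)^{(sa-\nu)p})$ if $sa<\nu$. It is bounded if $sa>\nu$, and it is $O(1+|\log d(y)|)$ if $sa=\nu$. Under our hypotheses it is thus $O(d(y)^{bp})$, except when $s=1$ and $a=b=0$. In that case the first two properties give $d^{-1}Pg\lesssim Mg$, and the maximal theorem applies. ∎

## 6. Proof of Theorem D

Let $g\in\mathcal D$ be independent of time, and put $u=\mathcal Bg$. Apply (1.3) to $f=(t-t_0)^{\kappa-m}g$ at $t=t_0$. Since $t_0$ is arbitrary,
$$\|d^{a-1}\partial_t^mu\|_p+\|d^a\nabla\partial_t^mu\|_p\lesssim\|d^{\,b_m}g\|_p\qquad(0\le m\le\kappa,\ t\in I). \tag{6.1}$$
Recall that $u$ is smooth on $I\times\mathbb R^n$ and has compact support in $\Omega$.

### 6.1 Translating cusps

Let $\Omega_0$ be a bounded domain that is smooth except at two boundary points. Near these points, up to translation, let it be $\{x_n>\psi(|x'|)\}$ with
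$$\psi(\rho)=\rho^\beta\qquad\text{and}\qquad\psi(\rho)=\rho\log(1/\rho),$$
respectively. Put $\Omega_t=\Omega_0-t^\alpha e_n$ for $0\le t\le T$, with $T$ small. Both profiles are $\beta$-Hölder, so $\Omega\in\mathcal G(\alpha,\beta)$.

Work at either cusp, with its tip at the origin at time $0$. Let $w$ be small and put $H=\psi(w)$. Fix $C_1$ such that $\psi(C_1w)\ge2\psi(w)$ for all small $w$. The cylinder
$$Q=\{|x'|<C_1w,\ H<x_n<2H\}$$
contains the part of the cusp between heights $H$ and $2H$ at time $0$.

Fix a nonzero $\Psi_0\ge0$ in $C_c^\infty(\{|x'|<1,\ 1<x_n<2\})$. Put
$$\Psi=H\,\Psi_0(x'/w,x_n/H),\qquad g=\partial_n\Psi .$$
Then $g\in\mathcal D$ and $|g|\lesssim1$. By the divergence theorem, the flux of $u(0,\cdot)$ through the cross-section of the cusp at height $x_n$ equals $\int\Psi(x',x_n)\,dx'$. Hence
$$\int_Qu_n(0,x)\,dx=\int\Psi\approx H|Q|. \tag{6.2}$$

**The bound on $b_0$.** Use the power cusp, where $H=w^\beta$. At time $0$ we have $d\lesssim w$ on $Q$ and $d\approx w$ on $\operatorname{supp}g$. Since $a\le1$, Hölder's inequality, (6.1) and (6.2) give $w^\beta\lesssim w^{1-a+b_0}$. Letting $w\to0$ gives $b_0\le a+\beta-1$.

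**The bound on $b_m$ for $m\ge1$.** Use the logarithmic cusp. Define
$$Y(t)=\frac1{w|Q|}\int_Q\big[u_n(t,x)-u_n(t,x+2C_1we_1)\big]\,dx .$$
The shifted cylinder is disjoint from $\Omega_0$. So (6.2) gives
$$Y(0)\approx H/w=\log(1/w). \tag{6.3}$$

Let $\widehat Q$ be the convex hull of the two cylinders, and put $\xi=H+t^\alpha$. On $\widehat Q$ we have $d(t,\cdot)\lesssim\xi$. At height $\xi$ above its tip, the cusp has radius comparable to $\xi/\log(1/\xi)$. Hence
$$d(t,\cdot)\gtrsim\xi/\log(1/\xi)$$
on $\operatorname{supp}g$ for all $t$. The same lower bound holds on all of $\widehat Q$ when $t^\alpha\ge C_2H$, for a large constant $C_2$.

We claim that, uniformly in $w$,
$$|Y^{(l)}(t)|\lesssim\xi^{\,b_l-a}\big(\log(1/\xi)\big)^{C}\qquad(0\le l\le\kappa). \tag{6.4}$$
If $t^\alpha\ge C_2H$, use
$$|Y^{(l)}|\lesssim|Q|^{-1/p}\|\nabla\partial_t^lu\|_{L^p(\widehat Q)}$$
and the gradient term of (6.1). If $t^\alpha<C_2H$, use
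$$|Y^{(l)}|\lesssim w^{-1}|Q|^{-1/p}\|\partial_t^lu\|_{L^p(\widehat Q)}$$
and the first term of (6.1), noting that $d^{1-a}\lesssim\xi^{1-a}$ on $\widehat Q$ and $\xi/w\lesssim\log(1/\xi)$. This proves (6.4).

Suppose $b_m>a-m/\alpha$ for some $m\ge1$. Then (6.4) gives $|Y^{(m)}(t)|\lesssim t^{\varepsilon-m}$ for some $\varepsilon\in(0,1)$. It also gives $|Y^{(l)}(T)|\lesssim1$ for $l<m$. Taylor's formula at $T$ yields
$$|Y(0)|\lesssim1+\int_0^Tt^{m-1}t^{\varepsilon-m}\,dt\lesssim1 .$$
This contradicts (6.3) as $w\to0$, and proves part 1.

### 6.2 Rooms with two doors

This is a moving version of the classical rooms-and-corridors example. Let $T=1$ and $P_0=(-1,1)^{n-1}\times(-1,0)$. For each $h=4^{-l}$, $l\ge1$, take the room $R_h=(h,2h)^n$ and two corridors $C_h^i=S_h^i\times(0,h)$, $i=1,2$. Here $S_h^1$ and $S_h^2$ are open cubes of side $h^s/4$ whose closures are disjoint and lie in $(h,2h)^{n-1}$.

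Choose Lipschitz functions $\omega_1,\omega_2:[0,\infty)\to[0,1]$ such that

- $\omega_1=0$ on $[0,1]$ and $\omega_1=1$ on $[2,\infty)$;
- $\omega_2=1$ on $[0,2]$ and $\omega_2=0$ on $[3,\infty)$.

Put $\tau_h=h^{s/\alpha}$. The $i$-th *door* of $R_h$ is the concentric dilate of $S_h^i\times\{h\}$ by the factor $\omega_i(t/\tau_h)$. It is empty when this factor is $0$. Let $\Omega_t$ be the union of $P_0$, all rooms and corridors, the bottom faces $S_h^i\times\{0\}$, and the doors.

Between times $t$ and $t'$, the rim of a door moves by at most
$$Ch^s\min(1,|t-t'|/\tau_h)\le C|t-t'|^\alpha .$$
So (1.1) holds.

Each room always has a fully open door. From a point of $R_h$, go straight to the centre of the room, then to the centre of that door, then down the axis of its corridor, and then straight to the centre of $P_0$. On the first segment $d\gtrsim\tau$. On the next two, $d\gtrsim h^s$ and $\tau\lesssim h$. On the last, $d\gtrsim h^s+\sigma$ and $\tau\lesssim h+\sigma$, where $\sigma$ is the distance travelled in $P_0$.

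From a point of a corridor, door or bottom face, first go to the nearest point of the corridor's axis at distance at least $h^s/8$ from both ends. Along this segment $d\gtrsim\tau$. Then continue down the axis as before. From a point of $P_0$, go straight to its centre. Thus $\Omega\in\mathcal J(\alpha,s)$.

Let $g$ be a nonnegative bump of height one and scale $h$ in the middle of $R_h$, minus its reflection in $\{x_n=0\}$. Then $g\in\mathcal D$, and $\|d^{\,b_m}g\|_p\approx h^{b_m+n/p}$ at all times. Put
$$Y(t)=h^{-1}\int_{C_h^1}u_n(t,x)\,dx .$$
Since $\operatorname{div}u=0$ in the corridor, $Y(t)$ is the flux through the first door. That door is closed on $[0,\tau_h]$, so $Y=0$ there. At time $3\tau_h$ the second door is closed, so $|Y(3\tau_h)|=\int_{R_h}g\approx h^n$. Taylor's formula gives
$$\sup_t|Y^{(m)}(t)|\gtrsim h^{n-sm/\alpha}.$$

On the other hand, $\operatorname{dist}(\cdot,\partial C_h^1)\le d\le h^s$ in $C_h^1$, and $(1-a)p'>-1$. Therefore
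$$\|d^{1-a}\|_{L^{p'}(C_h^1)}\lesssim h^{s(1-a)}|C_h^1|^{1/p'}.$$
By Hölder's inequality and (6.1),
$$h^{n-sm/\alpha}\lesssim h^{-1}\,h^{s(1-a)}\,h^{(1+s(n-1))/p'}\,h^{b_m+n/p}.$$
Letting $h\to0$ gives $b_m\le sa-\nu-sm/\alpha$. This proves part 2. ∎
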